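\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Nn}{\mathcal N}
\newcommand{\Dd}{\mathcal D}
\newcommand{\cA}{\mathsf A}
\newcommand{\cB}{\mathsf B}
\newcommand{\Fhyp}{{}_2F_1}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[The expansion of the Jacobi zeros, summed and bounded]
{The large-degree expansion of the Jacobi zeros, summed and bounded to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The zeros $\theta_{n,k}$ of the Jacobi polynomial
$P_n^{(\alpha,\beta)}(\cos\theta)$ have two classical expansions in powers of
$\Nn^{-2}$, $\Nn=n+(\alpha+\beta+1)/2$: an elementary one, and one built on the
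zeros of $J_\alpha$. Both diverge in general. We show that they nevertheless
determine the zeros in every degree. First, for all $\alpha,\beta>-1$, all
$n\ge1$ and all $1\le k\le n$, the Borel sum of the elementary expansion exists
and is exactly $\theta_{n,k}$; the same holds for the Gauss--Jacobi weights.
Second, for $|\alpha|,|\beta|\le\frac12$, and hence for the Gauss--Legendre
nodes, the Bessel-type expansion is a Stieltjes series. Consequently, for every
degree, every zero and every truncation order, the error has the sign of the
first omitted term and is smaller in modulus, and the associated continued
fraction converges to the zero from both sides. We prove corresponding bounds
for the elementary expansion and for the weights, and we find the growth of the
coefficients. The main step is an analytic continuation of the zeros to complex
degree, obtained from a quasiconformal deformation of the Schwarz triangle of
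the Jacobi equation.
\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha,\beta>-1$ and $n\ge1$. We denote the zeros of
$P_n^{(\alpha,\beta)}$ by $\cos\theta_{n,k}$, where
$0<\theta_{n,1}<\dots<\theta_{n,n}<\pi$, and the corresponding weights of the
Gauss rule for $\varrho(x)=(1-x)^\alpha(1+x)^\beta$ by $\lambda_{n,k}$.
Special functions are written as in \cite{Szego,DLMF}. Put
\[
 \Nn=n+\frac{\alpha+\beta+1}2,\qquad
 t_{n,k}=\Bigl(k+\frac\alpha2-\frac14\Bigr)\frac\pi\Nn,\qquad
 \psi_{n,k}=\frac{j_{\alpha,k}}\Nn,
\]
where $j_{\alpha,k}$ is the $k$-th positive zero of $J_\alpha$, and put
$\omega(\theta)=\varrho(\cos\theta)\sin\theta$. The letter $N$ will be a free
variable. For $N=\Nn$, the function
$\sin^{\alpha+1/2}\frac\theta2\,\cos^{\beta+1/2}\frac\theta2\,
P_n^{(\alpha,\beta)}(\cos\theta)$ is a solution of
\begin{equation}\label{eq:ode}
 u''+\bigl(N^2+V(\theta)\bigr)u=0,\qquad
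 V(\theta)=\frac{\frac14-\alpha^2}{4\sin^2\frac\theta2}
          +\frac{\frac14-\beta^2}{4\cos^2\frac\theta2}.
\end{equation}

Equation \eqref{eq:ode} has formal solutions
$(\widehat\varphi\,')^{-1/2}e^{\pm i\widehat\varphi}$ with
\[
 \widehat\varphi(\theta)=N\theta+\sum_{r\ge1}\frac{\Psi_r(\theta)}{N^{2r-1}} .
\]
As in Area \cite{Area}, the constants of integration are fixed by requiring
$\Psi_r$ to be an odd Laurent polynomial in $\cot(\theta/2)$; the values
$\Psi_r(\pi/2)$ are the phase constants studied there. The formal solution of
$\widehat\varphi(\theta)=Nt$ is the \emph{elementary expansion}
\begin{equation}\label{eq:elem}
 \widehat\theta=t+\sum_{r\ge1}\frac{c_r(t)}{N^{2r}},\qquad
 c_1(t)=\frac{1-4\alpha^2}{16}\cot\frac t2-\frac{1-4\beta^2}{16}\tan\frac t2 .
\end{equation}
At $t=t_{n,k}$, $N=\Nn$, it is the usual large-degree expansion of
$\theta_{n,k}$ away from the endpoints.

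Near $\theta=0$ a second series is used. For $z>0$ let $\chi(z)$ be the
continuous argument of $e^{i\pi(2\alpha+1)/4}H^{(1)}_\alpha(z)$ for which
$\chi(z)-z\to0$ as $z\to\infty$. This Bessel phase is even in $\alpha$, and
\begin{equation}\label{eq:chi}
 \chi(j_{\alpha,k})=\Bigl(k+\frac\alpha2-\frac14\Bigr)\pi,\qquad
 \chi(z)\sim\widehat\chi(z)=z+\frac{4\alpha^2-1}{8z}+\cdots,
\end{equation}
where $\widehat\chi$ is an odd series; see \cite[Sec.~10.18]{DLMF} and
\cite[Sec.~2]{Nemes2021}. The formal solution of
$\widehat\varphi(\theta)=\widehat\chi(N\psi)$ is the \emph{Bessel-type
expansion}
\begin{equation}\label{eq:bess}
\begin{gathered}
 \psi+\sum_{r\ge1}\frac{d_r(\psi)}{N^{2r}},\\
 d_1(\psi)=-\frac{1-4\alpha^2}{16}\Bigl(\frac2\psi-\cot\frac\psi2\Bigr)
           -\frac{1-4\beta^2}{16}\tan\frac\psi2 ,
\end{gathered}
\end{equation}
which is evaluated at $\psi=\psi_{n,k}$, $N=\Nn$.

Both series describe a limit $n\to\infty$, but they are used at a given finite
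$n$. This raises two questions. Does the series determine the zero exactly, or
only up to exponentially small terms? And what is the error when it is
truncated at a given order? We answer the first question for all
$\alpha,\beta>-1$ and the second for $|\alpha|,|\beta|\le\frac12$. Neither
answer requires the degree to be large.

\medskip

Expansions of the zeros are treated in \cite{Szego,Olver,FrenzenWong}, and they
underlie fast methods for Gaussian rules
\cite{HaleTownsend,Bogaert,GilSeguraTemme}. The fact that their first few
truncations are one-sided bounds, for parameters in the square
$|\alpha|,|\beta|\le\frac12$ or on its diagonal, is due to Szeg\H o
\cite[Ch.~VI]{Szego}, Gatteschi \cite{Gatteschi}, and F\"orster and Petras
\cite{FP1993}; for recent bounds in terms of Bessel zeros see
\cite{CastilloRafaeli}. Error bounds of arbitrary order are known for the
polynomials themselves \cite{Nemes2025,HuangEtAl}. The paper \cite{Area}
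studies the algebra and arithmetic of the formal phase, and tests its
truncation at the least term numerically. The closest earlier theorem is that
of Nemes \cite{Nemes2021}, who proved the conjecture of Elbert and Laforgia
that McMahon's series envelops the zeros of $J_\nu$ for $|\nu|<\frac12$. We
take from him the plan of continuing the inverse phase to a half-plane and
reading off a sign on its boundary. In the Bessel case there is a single
variable, and the continuation is a statement about one conformal map. Here the
differential equation changes with $N$, and a different construction is needed.
To our knowledge, neither exact summation in every degree nor sign-definite
remainders of every order were known, even for the Legendre polynomials.

\medskip

The first theorem says that the elementary expansion loses no information, even
at the extreme zeros and even for $n=1$. For $0<t<\pi$ put
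\[
 \sigma(t)=\max\Bigl\{0,\ \frac{(2|\alpha|-1)\pi}{4t},\
                     \frac{(2|\beta|-1)\pi}{4(\pi-t)}\Bigr\}.
\]

\begin{theorem}\label{thm:borel}
Let $\alpha,\beta>-1$ and $0<t<\pi$. The Borel transform
\[
 \mathcal B(t,v)=t+\sum_{r\ge1}\frac{c_r(t)}{(2r)!}\,v^{2r}
\]
converges near $v=0$, continues analytically along $[0,\infty)$, and is
$O(e^{\sigma v})$ there for every $\sigma>\sigma(t)$. For all $n\ge1$ and
$1\le k\le n$ one has $\Nn>\sigma(t_{n,k})$ and
\begin{equation}\label{eq:exact}
 \theta_{n,k}=\Nn\int_0^\infty e^{-\Nn v}\,\mathcal B(t_{n,k},v)\,dv .
\end{equation}
In the same sense, $\Nn\lambda_{n,k}/\pi$ is the Borel sum of the series
$\omega(\widehat\theta)\,\partial_t\widehat\theta$ at $t=t_{n,k}$, $N=\Nn$.
\end{theorem}

The remaining results assume
\begin{equation}\label{eq:square}
 |\alpha|\le\tfrac12,\qquad|\beta|\le\tfrac12,\qquad|\alpha|+|\beta|<1 .
\end{equation}
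The last condition only removes the four Chebyshev cases, in which $V=0$ and
all corrections vanish. Put
\[
 t_*=\min\Bigl\{\frac\pi2,\
 \frac{\pi\cos\pi\alpha}{\cos\pi\alpha+\cos\pi\beta}\Bigr\}.
\]

\begin{theorem}\label{thm:stieltjes}
Assume \eqref{eq:square}.
\begin{enumerate}
\item[\upshape(i)] For each $\psi\in(0,\pi)$ there is a nonzero positive
measure $\mu_\psi$ on $(0,\infty)$ with
$\int s^{2r-2}\,d\mu_\psi(s)=(-1)^rd_r(\psi)$ for $r\ge1$. For all $n\ge1$ and
$1\le k\le n$ one has $\psi_{n,k}<\pi$ and
\[
 \theta_{n,k}=\psi_{n,k}-\int_0^\infty\frac{d\mu_{\psi_{n,k}}(s)}{\Nn^2+s^2}.
\]
\item[\upshape(ii)] For each $t\in(0,t_*)$ there is a nonzero positive measure
$\widetilde\mu_t$ on $(0,\infty)$ with
$\int s^{2r-2}\,d\widetilde\mu_t(s)=(-1)^{r-1}c_r(t)$ for $r\ge1$. Whenever
$t_{n,k}<t_*$,
\[
 \theta_{n,k}=t_{n,k}+\int_0^\infty\frac{d\widetilde\mu_{t_{n,k}}(s)}{\Nn^2+s^2}.
\]
\end{enumerate}
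\end{theorem}

The reflection $\theta\mapsto\pi-\theta$, $\alpha\leftrightarrow\beta$, gives
the counterpart of (ii) at the other end of the interval. For $\alpha=\beta$
the two versions cover every zero except the central one $\pi/2$.

\begin{corollary}\label{cor:envelop}
Assume \eqref{eq:square}, let $n\ge1$, $1\le k\le n$, and write
$\psi=\psi_{n,k}$. For every $m\ge1$ one has $(-1)^md_m(\psi)>0$ and
\begin{equation}\label{eq:envelop}
 \theta_{n,k}=\psi+\sum_{r=1}^{m-1}\frac{d_r(\psi)}{\Nn^{2r}}
 +\epsilon_m\frac{d_m(\psi)}{\Nn^{2m}},\qquad0<\epsilon_m<1 .
\end{equation}
Moreover the continued fraction corresponding to the series \eqref{eq:bess},
\[
 \psi-\cfrac{e_0(\psi)}{\Nn^2+\cfrac{e_1(\psi)}{1+\cfrac{e_2(\psi)}{\Nn^2+\cdots}}}\ ,
 \qquad e_0=-d_1,\quad e_1=-\frac{d_2}{d_1},\quad\dots,
\]
has positive coefficients, up to its end if it terminates. It converges to
$\theta_{n,k}$, and its convergents are alternately lower and upper bounds. If
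$t_{n,k}<t_*$, the same statements hold for the series \eqref{eq:elem}, with
the signs reversed.
\end{corollary}

The weights are enclosed in the same way, in terms of the nodes. Bounds of this
kind in the ultraspherical case go back to F\"orster and Petras \cite{FP1990}.
Define $w_r(\theta)$ by $N/\widehat\varphi\,'=1+\sum_{r\ge1}w_rN^{-2r}$, so
that $w_1=-V/2$.

\begin{theorem}\label{thm:weights}
Assume \eqref{eq:square}. Then $(-1)^mw_m>0$ on $(0,\pi)$ for every $m\ge1$.
For all $n\ge1$ and $1\le k\le n$, with $\theta=\theta_{n,k}$,
\[
 \lambda_{n,k}=\frac{\pi\,\omega(\theta)}\Nn
 \Bigl(1+\sum_{r=1}^{m-1}\frac{w_r(\theta)}{\Nn^{2r}}
 +\epsilon_m\frac{w_m(\theta)}{\Nn^{2m}}\Bigr),\qquad0<\epsilon_m<1 .
\]
\end{theorem}

Finally we find the rate of divergence of the two series for the zeros.

\begin{proposition}\label{prop:late}
Assume \eqref{eq:square}. For fixed $t\in(0,t_*)$, and for fixed
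$\psi\in(0,\pi)$ if $|\beta|<\frac12$, one has as $r\to\infty$
\[
 c_r(t)\sim(-1)^{r-1}\frac{\cos\pi\alpha}\pi\,\frac{(2r-2)!}{(2t)^{2r-1}},\qquad
 d_r(\psi)\sim(-1)^r\frac{\cos\pi\beta}\pi\,\frac{(2r-2)!}{(2\pi-2\psi)^{2r-1}} .
\]
\end{proposition}

By Stirling's formula, the least terms of \eqref{eq:elem} and \eqref{eq:bess}
are then of order $N^{-3/2}e^{-2Nt}$ and $N^{-3/2}e^{-2N(\pi-\psi)}$.

The proofs rest on an exact phase $\varphi(\theta,N)$ and on its inverse in
$\theta$. For large $N$, Borel summability of Liouville--Green series is well
understood (see for instance \cite{DLS}), and inversion preserves it. The
difficulty is to reach the actual degree, because the inverse function might
have singularities at complex $N$. For real $N$, the function $e^{-2i\varphi}$
maps a half-plane onto a circular triangle, as in Klein's count of the zeros of
hypergeometric functions \cite{Klein}. We observe that this triangle consists
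of two end pieces which do not depend on $N$ and a strip whose width is linear
in $N$. Stretching the strip by a complex factor continues the inverse phase to
a whole half-plane of degrees (Theorem~\ref{thm:cont}). Such deformations are
familiar in other subjects, as the wringing of Branner and Hubbard
\cite{BrannerHubbard} and as complex earthquakes \cite{McMullen}. For imaginary
$N$ the equation is real again, and the sign needed for
Theorem~\ref{thm:stieltjes} comes from the position of three explicit circles.

We do not obtain explicit error bounds outside the square \eqref{eq:square}.
Some restriction is needed for the alternation of signs: for
$\alpha=\beta=\frac32$ the phase is $N\theta+\arctan(N^{-1}\cot\theta)$, and
$c_1=-\cot t$ and $c_2=-\cot t-\frac23\cot^3t$ have the same sign.

Section~\ref{sec:phase} constructs the exact phase.
Section~\ref{sec:complex} continues its inverse and proves
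Theorem~\ref{thm:borel}. Section~\ref{sec:axis} treats imaginary $N$, and
Section~\ref{sec:measures} deduces the other results.
Section~\ref{sec:legendre} illustrates them for the Legendre polynomials. The
estimates for large $N$ are collected in Appendix~\ref{app}.

\section{The exact phase}\label{sec:phase}

From now on
\[
 a=|\alpha|,\qquad b=|\beta|,\qquad p=\frac{(2a-1)\pi}4,\qquad
 q=\frac{(2b-1)\pi}4,
\]
and $S$ is the strip $0<\re\theta<\pi$. A prime denotes $\partial_\theta$.

\subsection{Two exponential solutions}

The potential $V$ is a rational function of $z=e^{i\theta}$ which vanishes at
$z=0$ and has poles only at $z=\pm1$. By the method of Frobenius, for
$\re N>-\frac12$ there is a unique function $F(z,N)$ with $F(0,N)=1$,
holomorphic in the $z$-plane slit along $(-\infty,-1]$ and $[1,\infty)$, such
that
\[
 f_\pm(\theta,N)=e^{\pm iN\theta}F(e^{\pm i\theta},N)\qquad(\theta\in S)
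\]
solve \eqref{eq:ode}. It is holomorphic in $N$ and continuous in $(a,b)$, and
$F(\bar z,\bar N)=\overline{F(z,N)}$. We put
\[
 G=f_-/f_+ .
\]
Exchanging $a$ and $b$, an operation we mark by a tilde, replaces $F(z,N)$ by
$F(-z,N)$. Hence
\begin{equation}\label{eq:swap}
 \widetilde f_\pm(\pi-\theta)=e^{\pm i\pi N}f_\mp(\theta),\qquad
 \widetilde G(\pi-\theta)\,G(\theta)=e^{-2\pi iN}.
\end{equation}
For $\nu=\pm a$ not a negative integer, the solution of \eqref{eq:ode} of the
form $\theta^{\nu+1/2}(1+O(\theta^2))$, with an even power series in the
bracket, is
\begin{equation}\label{eq:unu}
 u_\nu=\bigl(2\sin\tfrac\theta2\bigr)^{\nu+\frac12}
 \bigl(\cos\tfrac\theta2\bigr)^{b+\frac12}\,
 \Fhyp\bigl(\tfrac{1+\nu+b}2+N,\tfrac{1+\nu+b}2-N;1+\nu;\sin^2\tfrac\theta2\bigr).
\end{equation}

\begin{lemma}\label{lem:conn}
If $a\notin\mathbb Z$, then
\begin{equation}\label{eq:conn}
\begin{gathered}
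 f_\pm=e^{\pm ip}\bigl(C_au_{-a}+e^{\mp i\pi a}C_{-a}u_a\bigr),\\
 C_\nu=\frac{2^{\nu-2N-1/2}\,\Gamma(2N+1)\,\Gamma(\nu)}
 {\Gamma(N+\frac{1+\nu+b}2)\,\Gamma(N+\frac{1+\nu-b}2)} .
\end{gathered}
\end{equation}
For all $a,b\ge0$ one has $f_+'f_--f_+f_-'=2iW(N)$, where
\begin{equation}\label{eq:W}
 W(N)=\frac{\Gamma(N+\frac12)^2\,\Gamma(N+1)^2}
 {\prod_{\pm,\pm}\Gamma\bigl(N+\frac{1\pm a\pm b}2\bigr)}
\end{equation}
and the product runs over the four choices of sign.
\end{lemma}

\begin{proof}
In the variable $\cos^2\frac\theta2$ the Jacobi equation is hypergeometric. Its
solution at infinity gives, for $y>0$,
\[
 f_+(iy)=\frac{(2\sinh\frac y2)^{a+1/2}}{(2\cosh\frac y2)^{2N+a+1/2}}\,
 \Fhyp\bigl(N+\tfrac{1+a+b}2,N+\tfrac{1+a-b}2;2N+1;\cosh^{-2}\tfrac y2\bigr).
\]
By the connection formula \cite[Eq.~15.8.4]{DLMF}, this equals
$C_ay^{1/2-a}(1+\cdots)+C_{-a}y^{1/2+a}(1+\cdots)$, with even power series in
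the brackets. Putting $y=\mp i\theta$ gives \eqref{eq:conn}. Since
$u_a'u_{-a}-u_au_{-a}'=2a$, we get
$f_+'f_--f_+f_-'=-4ia\sin(\pi a)\,C_aC_{-a}$. The reflection and duplication
formulas turn this into $2iW$. Integer values of $a$ follow by continuity.
\end{proof}

\subsection{Zeros and weights}

Let $N\ge0$ be real with $N>(a+b-1)/2$. Then $W(N)>0$ and $f_-=\overline{f_+}$
on $(0,\pi)$, so $f_+$ has no zeros there. The set of these
$(\theta,N,a,b)$ is convex. We define $\varphi(\theta,N)$ as the continuous
argument of $f_+$ on this set which equals $N\theta$ when $a=b=\frac12$. Thus
\[
 G=e^{-2i\varphi},\qquad\varphi'=\frac W{f_+f_-}>0 .
\]
The value $N=\Nn$ is admissible, because $n\ge1$ and $\alpha,\beta>-1$.

\begin{lemma}\label{lem:phase}
The function $\varphi(\cdot,N)$ maps $(0,\pi)$ increasingly onto
$(p,\pi N-q)$. Moreover
\begin{equation}\label{eq:quant}
 \varphi(\theta_{n,k},\Nn)=\Nn t_{n,k}=\chi(\Nn\psi_{n,k}),\qquad
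 \lambda_{n,k}=\frac{\pi\,\omega(\theta_{n,k})}{\varphi'(\theta_{n,k},\Nn)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu=\pm a$ with $\nu>-1$. Taking imaginary parts in \eqref{eq:conn}, and
using continuity at integer $a$, we find
\begin{equation}\label{eq:sine}
 |f_+|\sin\Bigl(\varphi-\frac{(2\nu-1)\pi}4\Bigr)
 =\frac{2^{-\nu-2N-1/2}\,\pi\,\Gamma(2N+1)}
 {\Gamma(1+\nu)\Gamma(N+\frac{1-\nu+b}2)\Gamma(N+\frac{1-\nu-b}2)}\;u_\nu .
\end{equation}
The constant on the right is positive. Take $\nu=a$. We have $u_a>0$ on an
interval $(0,\theta_1)$ which can be chosen locally uniformly in $(N,a,b)$. On
that interval $\varphi-p\in(0,\pi)+2\pi j$, where the integer $j$ is locally
constant in the parameters. The case $a=b=\frac12$ shows that $j=0$. As
$\theta\to0$ we have $u_a/|f_+|\to0$, since $u_a$ is the recessive solution.
As $\varphi$ is increasing, this forces $\varphi(0+)=p$. By \eqref{eq:swap},
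$\varphi(\theta)=\pi N-\widetilde\varphi(\pi-\theta)$, so
$\varphi(\pi-)=\pi N-q$.

Now take $\nu=\alpha$ and $N=\Nn$, so that the zeros of $u_\alpha$ are the
$\theta_{n,k}$. By \eqref{eq:sine} they are the points where
$\varphi=(k+\frac\alpha2-\frac14)\pi$ with $k\in\mathbb Z$, and such a value
exceeds $p$ exactly when $k\ge1$. With \eqref{eq:chi} this proves the first
part of \eqref{eq:quant}.

The formula for the weights is known (compare \cite{BremerYang}); we include
the short argument. Write $P=P_n^{(\alpha,\beta)}$ and
$\mathcal C(x)=\int_{-1}^1P(y)\varrho(y)(x-y)^{-1}dy$ for $\im x<0$. Then
$\mathcal C/\varrho$ solves the Jacobi equation and is
$O(x^{-n-\alpha-\beta-1})$ at infinity \cite[Sec.~4.61]{Szego}. It therefore
corresponds to a constant multiple of $f_+$. Its boundary value at
$x=\cos\theta$ is thus $\mathsf m(\theta)e^{i(\varphi+c)}$, with $\mathsf m>0$
and $c$ a real constant. By the Plemelj formula,
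$\pi P(\cos\theta)=\mathsf m\sin(\varphi+c)$. At a zero of $P$ this gives
$\mathcal C=\pm\varrho\,\mathsf m$ and
$-\pi\sin\theta\,dP/dx=\pm\mathsf m\varphi'$, with the same sign. It remains to
use $\lambda_{n,k}=-\mathcal C/(dP/dx)$.
\end{proof}

\subsection{The inverse phase for large degree}

We call a function $f(N)$ \emph{Gevrey}, with series $\sum_jf_jN^{-j}$, if for
some $\Lambda,R,C>0$ it is continuous on $\{\re N\ge0,\ |N|\ge\Lambda\}$, is
holomorphic in the interior, and satisfies there
\begin{equation}\label{eq:gevrey}
 \Bigl|f(N)-\sum_{j<m}f_jN^{-j}\Bigr|\le CR^m\,m!\,|N|^{-m}\qquad(m\ge0).
\end{equation}
The next statement is proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:gevrey}
Let $t,\psi\in(0,\pi)$.
\begin{enumerate}
\item[\upshape(a)] The function $\varepsilon(\theta,N)=\varphi/N-\theta$
extends from large real $N$ to a function which is holomorphic for $\theta$ in
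a fixed disc about $t$ and Gevrey in $N$, uniformly in $\theta$. Its series is
$\sum_r\Psi_r(\theta)N^{-2r}$.
\item[\upshape(b)] The solutions $\theta$ of $\varphi(\theta,N)=Nt$ and of
$\varphi(\theta,N)=\chi(N\psi)$ extend from large real $N$ to Gevrey functions,
with the series \eqref{eq:elem} and \eqref{eq:bess}. For the first solution,
$\omega(\theta)\,\partial_t\theta$ is Gevrey with series
$\omega(\widehat\theta)\,\partial_t\widehat\theta$.
\end{enumerate}
\end{proposition}

\section{From real to complex degree}\label{sec:complex}

Put $p_+=\max(p,0)$, $q_+=\max(q,0)$, and
\[
 \Omega_a=\{\re\zeta>p_+\}\cup
 \bigl\{p<\re\zeta\le0:\ e^{2|\im\zeta|}\sin(-2\re\zeta)<\cos\pi a\bigr\}.
\]
The second set, which we call the \emph{cap}, is empty if $a\ge\frac12$. Define
$\Omega_b$ in the same way with $q$ in place of $p$. For $\pi\re N>p_++q_+$ let
\[
 Q_N=\Omega_a\cap(\pi N-\Omega_b).
\]
This simply connected domain is the union of the \emph{middle strip}
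$p_+<\re\zeta<\pi\re N-q_+$, the cap of $\Omega_a$ on its left, and the image
of the cap of $\Omega_b$ under $\zeta\mapsto\pi N-\zeta$ on its right. For real
$N$ we have $Q_N\cap\mathbb R=(p,\pi N-q)$. Let
\[
 \Dd=\{(\zeta,N):\ \pi\re N>p_++q_+,\ \zeta\in Q_N\}.
\]

\begin{theorem}\label{thm:cont}
For all $a,b\ge0$ there is a holomorphic function
$\Theta:\Dd\to\mathbb C\setminus\pi\mathbb Z$ such that, at the real points of
$\Dd$,
\[
 0<\Theta(\zeta,N)<\pi,\qquad\varphi\bigl(\Theta(\zeta,N),N\bigr)=\zeta .
\]
\end{theorem}

\subsection{The Schwarz triangle}

In this subsection $N$ is real, $\pi N>p_++q_+$, and none of $a$, $b$, $2N$ is
an integer. We build a Riemann surface $\Delta_N$ together with a locally
injective holomorphic function $g$ on it.

Start from $Q_N^+=Q_N\cap\{\im\zeta>0\}$ and $g=e^{-2i\zeta}$. The lower side
$[p,\pi N-q]$ is mapped into the unit circle, and its left end goes to
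$g_+=e^{-2ip}=\sin\pi a+i\cos\pi a$. If $a\le\frac12$, the left side of $Q_N^+$
is mapped onto the horizontal ray $g_++[0,\infty)$, by the definition of
$\Omega_a$. If $a>\frac12$, it is mapped onto the radial ray $g_+\cdot[1,\infty)$.
In that case we glue along it the wedge
\[
 \{(r,\tau):\ r>0,\ -2p\le\tau<0\},\qquad g=g_++re^{i\tau},
\]
identifying $(r,-2p)$ with $\zeta=p+\frac i2\log(1+r)$. The wedge may cover the
plane several times. It lies on the side of the radial ray opposite to $Q_N^+$,
so $g$ is a local coordinate along the seam. The new left side is again mapped
onto $g_++[0,\infty)$. On the right we make the mirror construction with $b$ in
place of $a$, using the reflection $\zeta\mapsto\pi N-\bar\zeta$, which acts by
$g\mapsto e^{-2\pi iN}\bar g$.

The result $\Delta_N$ is a simply connected triangle whose sides are mapped by
$g$ into the unit circle and two rays. Its angles at the finite vertices are
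$\frac\pi2+2p=\pi a$ and $\frac\pi2+2q=\pi b$. Near the third vertex, $\log g$
identifies $\Delta_N$ with the region between two rays on which $\arg g$ tends
to $0$ and to $-2\pi N$. The angle there is therefore $2\pi N$.

No angle is a multiple of $\pi$, so at each vertex the two circles or lines
meet transversally. A M\"obius image of $g$ then maps a neighbourhood of the
vertex onto a sector, and a power of it is a boundary coordinate. Hence
$\overline{\Delta_N}$ is conformally a closed disc. Let $X_N$ be the conformal
map of $\Delta_N$ onto the lower half-plane which sends the vertices $p$,
$\pi N-q$, $\infty$ to $1$, $-1$, $\infty$. Its restriction to $Q_N^+$ extends
by reflection to a univalent map $Q_N\to\mathbb C\setminus\{\pm1\}$, also
denoted by $X_N$.

\begin{lemma}\label{lem:triangle}
For $0<\theta<\pi$ one has $X_N(\varphi(\theta,N))=\cos\theta$.
\end{lemma}

\begin{proof}
We use Schwarz's classical argument \cite[Ch.~V, Sec.~7]{Nehari}. By reflection
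in the three sides, the Schwarzian derivative of $g\circ X_N^{-1}$ extends
holomorphically to $\mathbb C\setminus\{\pm1\}$. In view of the boundary
coordinates above, near $1$, $-1$ and $\infty$ a M\"obius image of
$g\circ X_N^{-1}$ is respectively $(x-1)^a$, $(x+1)^b$ and $x^{-2N}$ times a
nonvanishing holomorphic function. These three exponents determine the
Schwarzian. It is that of a quotient of two solutions of the hypergeometric
equation with exponent differences $a$, $b$, $2N$. The function $G$, in the
variable $x=\cos\theta$, is such a quotient, and the upper half of $S$
corresponds to $\im x<0$. Hence $g\circ X_N^{-1}$ is a M\"obius image of $G$.

Both functions have modulus $1$ on $(-1,1)$. Both tend to $\infty$ as
$x\to\infty$; for $G$ this holds because $f_+$ is recessive as
$\im\theta\to+\infty$ and $W\ne0$. The M\"obius map is therefore a rotation, and
$X_N^{-1}(\cos\theta)-\varphi(\theta,N)$ is constant on $(0,\pi)$. Both terms
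tend to $p$ as $\theta\to0$, so the constant is zero.
\end{proof}

\subsection{Stretching the triangle: proof of Theorem~\ref{thm:cont}}

We use the theorem of Ahlfors and Bers \cite{AhlforsBers} in the following
form. Let $\mathfrak m$ be measurable on $\mathbb C$ with $|\mathfrak m|\le1$.
For each complex $\tau$ with $|\tau|<1$ there is a unique quasiconformal
homeomorphism of $\mathbb C$ which fixes $\pm1$ and has complex dilatation
$\tau\mathfrak m$. Its value at $x$ is continuous in $(x,\tau)$ and holomorphic
in $\tau$.

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
Assume first that $a,b\notin\mathbb Z$. Fix a real $N_0$ with
$\pi N_0>p_++q_+$ and $2N_0\notin\mathbb Z$.

\emph{The deformation.} Let $\ell$ be the continuous function which is $0$ on
$(-\infty,p_+]$, is $1$ on $[\pi N_0-q_+,\infty)$, and is linear in between.
For complex $N$ with $\pi\re N>p_++q_+$ put
\[
 L_N(\zeta)=\zeta+\pi(N-N_0)\,\ell(\re\zeta),\qquad
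 \kappa=\frac{\pi N-p_+-q_+}{\pi N_0-p_+-q_+},\qquad
 \tau(N)=\frac{\kappa-1}{\kappa+1}.
\]
Since $\re\kappa>0$, we have $|\tau(N)|<1$. The map $L_N$ fixes the left cap and
translates the right cap. On the middle strip it equals
$\zeta+(\kappa-1)(\re\zeta-p_+)$. Thus it is a quasiconformal homeomorphism of
$Q_{N_0}$ onto $Q_N$, with dilatation $\tau(N)$ on the middle strip and $0$
elsewhere. In particular $\Dd$ is homeomorphic to the product of $Q_{N_0}$ and
a half-plane, and is simply connected.

For $\zeta$ in the middle strip of $Q_{N_0}$ put
$\mathfrak m(X_{N_0}(\zeta))=\partial_\zeta X_{N_0}/\overline{\partial_\zeta X_{N_0}}$,
and put $\mathfrak m=0$ at all other points of $\mathbb C$. Let $\Phi_N$ be the
Ahlfors--Bers map with dilatation $\tau(N)\mathfrak m$, and define
\[
 X(\zeta,N)=\Phi_N\circ X_{N_0}\circ L_N^{-1}(\zeta),\qquad(\zeta,N)\in\Dd .
\]
This function is continuous and omits the values $\pm1$.

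\emph{Holomorphy.} The maps $\Phi_N\circ X_{N_0}$ and $L_N$ have the same
dilatation on $Q_{N_0}$. Hence $X$ is holomorphic in $\zeta$, and
$\partial_\zeta X$ is continuous on $\Dd$ by Cauchy's formula. Fix
$(\zeta_1,N_1)\in\Dd$ and put $\zeta(N)=L_N(L_{N_1}^{-1}\zeta_1)$, an affine
function of $N$. Then $X(\zeta(N),N)$ is the value of $\Phi_N$ at a fixed
point, so it is holomorphic in $N$. As $N\to N_1$,
\[
 X(\zeta_1,N)=X(\zeta(N),N)
 -\bigl(\partial_\zeta X(\zeta_1,N_1)+o(1)\bigr)\bigl(\zeta(N)-\zeta_1\bigr).
\]
So $X(\zeta_1,\cdot)$ has a complex derivative at $N_1$. Being continuous and
holomorphic in each variable, $X$ is holomorphic on $\Dd$.

\emph{Real points.} Let $N$ be real with $2N\notin\mathbb Z$. The wedges and
their gluing rules do not depend on $N$. Extended by the identity on the
wedges, $L_N$ is therefore a quasiconformal homeomorphism of $\Delta_{N_0}$
onto $\Delta_N$ which respects the vertices. Then
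$X_N\circ L_N\circ X_{N_0}^{-1}$ is a quasiconformal self-map of the lower
half-plane fixing $\pm1$ and $\infty$. Its extension by reflection has
dilatation $\tau(N)\mathfrak m$, because $\tau(N)$ is real and
$\mathfrak m(\bar x)=\overline{\mathfrak m(x)}$. By uniqueness it equals
$\Phi_N$, and so $X(\cdot,N)=X_N$. Lemma~\ref{lem:triangle} now gives
\begin{equation}\label{eq:Xreal}
 X\bigl(\varphi(\theta,N),N\bigr)=\cos\theta\qquad(0<\theta<\pi).
\end{equation}
By continuity this holds also when $2N\in\mathbb Z$.

\emph{Integer parameters.} Approximate $(a,b)$ by pairs of non-integers. Every
compact subset of $\Dd$ lies eventually in the corresponding domains. The
corresponding functions $X$ omit $\pm1$, so they form a normal family by
Montel's theorem. At the real points of $\Dd$ they converge to values in
$(-1,1)$, by \eqref{eq:Xreal}, Lemma~\ref{lem:phase} and the continuity of
$\varphi$ in $(a,b)$. The real points are a set of uniqueness, so the
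functions converge locally uniformly on $\Dd$. The limit satisfies
\eqref{eq:Xreal}, and it omits $\pm1$ by Hurwitz's theorem.

Finally, $\cos:\mathbb C\setminus\pi\mathbb Z\to\mathbb C\setminus\{\pm1\}$ is a
covering map. We take for $\Theta$ the lift of $X$ which sends the connected
set of real points into $(0,\pi)$.
\end{proof}

\subsection{The summation: proof of Theorem~\ref{thm:borel}}

Nevanlinna's theorem \cite{Sokal} states the following. Suppose that $f$ is
holomorphic and satisfies \eqref{eq:gevrey} throughout a half-plane
$\re N>\sigma>0$. Then $B(v)=\sum_jf_jv^j/j!$ converges near $0$, continues
analytically along $[0,\infty)$, is $O(e^{\sigma v})$ there, and
$f(N)=N\int_0^\infty e^{-Nv}B(v)\,dv$ for $\re N>\sigma$.

\begin{proof}[Proof of Theorem~\ref{thm:borel}]
If $\re N>\sigma(t)$, then $Nt$ lies in the middle strip of $Q_N$. Hence
$\vartheta(N)=\Theta(Nt,N)$ is holomorphic in this half-plane. For large real
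$N$ it coincides with the first Gevrey function of
Proposition~\ref{prop:gevrey}(b). By the identity theorem the two coincide for
$\re N>\sigma(t)$, $|N|\ge\Lambda$.

Fix $\sigma>\sigma(t)$. The coefficients of the series satisfy
$|\vartheta_j|\le CR^jj!$. On the compact set
$\{\re N\ge\sigma,\ |N|\le\Lambda\}$ we therefore have
\[
 |N|^m\Bigl|\vartheta(N)-\sum_{j<m}\vartheta_jN^{-j}\Bigr|
 \le\Lambda^m\max|\vartheta|+C\sum_{j<m}R^jj!\,\Lambda^{m-j}\le C_1R_1^m\,m!
\]
for suitable $C_1,R_1$. Nevanlinna's theorem thus applies in $\re N>\sigma$. It
gives the assertions about $\mathcal B$ and represents $\vartheta(N)$ by the
Borel integral whenever $\re N>\sigma(t)$.

Since $\alpha,\beta>-1$,
\[
 \Nn t_{n,k}\ge\Bigl(\frac34+\frac\alpha2\Bigr)\pi>p_+,\qquad
 \Nn(\pi-t_{n,k})\ge\Bigl(\frac34+\frac\beta2\Bigr)\pi>q_+ .
\]
So $0<t_{n,k}<\pi$ and $\Nn>\sigma(t_{n,k})$. For $t=t_{n,k}$ we have
$\vartheta(\Nn)=\theta_{n,k}$ by \eqref{eq:quant}, which proves
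\eqref{eq:exact}.

As $\Theta$ omits $\pi\mathbb Z$ and $\Dd$ is simply connected,
$\omega(\Theta)$ continues holomorphically to $\Dd$. The same argument
therefore applies to $\omega(\vartheta)\,\partial_t\vartheta$. For real $N$ this
function equals $N\omega/\varphi'$, and \eqref{eq:quant} identifies its value
at $(t_{n,k},\Nn)$ with $\Nn\lambda_{n,k}/\pi$.
\end{proof}

\section{The imaginary axis}\label{sec:axis}

In this section $0<a<\frac12$ and $0<b<\frac12$. Then $W$ and $C_{\pm a}$ have
no zeros in $\re N\ge0$. For $s>0$ we write
\[
 \cA=\cos\pi a,\qquad\cB=\cos\pi b,\qquad E=e^{2\pi s},
\]
\[
 g_\pm=\pm\sin\pi a+i\cA,\qquad h_\pm=E(\pm\sin\pi b-i\cB).
\]
By \eqref{eq:conn},
\begin{equation}\label{eq:mobius}
 G=M(\xi),\qquad\xi=\frac{C_{-a}u_a}{C_au_{-a}},\qquad
 M(\xi)=e^{-2ip}\,\frac{1+e^{i\pi a}\xi}{1+e^{-i\pi a}\xi},
\end{equation}
with $M(0)=g_+$ and $M(\infty)=g_-$. We continue $G$ from $S$ to the upper
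half-plane $\mathbb H$. It is meromorphic and locally injective on
$S\cup\mathbb H$, being a quotient of independent solutions.

\subsection{Three circles}

\begin{lemma}\label{lem:circles}
Let $N=is$ with $s>0$. As a map to the Riemann sphere, $G$ extends to
$\overline S$ and to $\overline{\mathbb H}$, continuously in $(\theta,s)$, and
has the following properties.
\begin{enumerate}
\item[\upshape(a)] On $(0,\pi)$ its values lie on the circle
\begin{equation}\label{eq:circle}
 \im G-\cA=\frac{\cA+E\cB}{E^2-1}\bigl(1-|G|^2\bigr).
\end{equation}
\item[\upshape(b)] In $\mathbb H$, with $\gamma=W(is)/(is)$ and
$\eta=2E(\cB+E\cA)/(E^2-1)>2\cA$,
\begin{equation}\label{eq:floquet}
 G=i\eta+\gamma\,e^{2s\theta}\,\frac{F(e^{i\theta},-is)}{F(e^{i\theta},is)} .
\end{equation}
In particular $|G-i\eta|=|\gamma|E^j$ on $\re\theta=j\pi$, for $j\in\mathbb Z$.
\item[\upshape(c)] On the boundary of $S$, $G$ takes no value in the segment
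$[1,E]$.
\item[\upshape(d)] On $\mathbb R$, $G$ takes no value in the ray
$g_++(0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $N^2$ is real, $u_a/u_{-a}$ has constant argument modulo $\pi$ on
$(0,\pi)$, and also on the positive imaginary axis. By \eqref{eq:mobius}, $G$
maps each of these two sets into a circle or line through $g_+$ and $g_-$, and
$G\to g_+$ as $\theta\to0$. By \eqref{eq:swap}, $G$ maps each of $(0,\pi)$ and
$\pi+i(0,\infty)$ into a circle or line through $h_+$ and $h_-$, and $G\to h_+$
as $\theta\to\pi$. The four distinct points $g_\pm$, $h_\pm$ satisfy
\eqref{eq:circle}, which proves (a).

(b) In $\mathbb H$ the solutions $f_+(\cdot,N)$ and $f_+(\cdot,-N)$ have
Wronskian $2iN$. Expanding $f_-$ in this basis gives \eqref{eq:floquet} with
some constant $G_*$ in place of $i\eta$. On $\re\theta=j\pi$ the two values of
$F$ are conjugate, so $|G-G_*|=|\gamma|E^j$. By the proof of (a), the circle
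with $j=0$ passes through $g_\pm$ and the circle with $j=1$ through $h_\pm$.
Hence $G_*=i\eta$ with $\eta$ real, and
\begin{equation}\label{eq:radii}
 |\gamma|^2=1+\eta^2-2\eta\cA,\qquad E^2|\gamma|^2=E^2+\eta^2+2\eta E\cB .
\end{equation}
Eliminating $|\gamma|$, we find that $\eta$ is either zero or has the stated
value. The reflection formula applied to \eqref{eq:W} gives
\[
 |\gamma|^2=\frac{\prod_\pm\bigl(\cosh2\pi s+\cos\pi(a\pm b)\bigr)}{\sinh^22\pi s}
 =1+\frac{\cA^2+\cB^2+2\cA\cB\cosh2\pi s}{\sinh^22\pi s}>1,
\]
so $\eta\ne0$. This proves (b).

Put $G_0=G-i\eta$. From \eqref{eq:floquet},
\begin{equation}\label{eq:reflect}
 G_0(\theta+2\pi)=E^2G_0(\theta),\qquad
 G_0(-\bar\theta)\,\overline{G_0(\theta)}=|\gamma|^2 .
\end{equation}
The limits at $0$ and $\pi$ found in (a) are locally uniform in $s$. Together
with \eqref{eq:reflect} they give the continuous extension at the singular
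points $j\pi$; at all other boundary points $G$ is meromorphic.

(c) If $1\le r\le E$, then \eqref{eq:radii} and $\eta>0$ give
$|\gamma|^2<r^2+\eta^2<E^2|\gamma|^2$. So $r$ lies on neither of the circles
with $j=0,1$, and is not a value of $G$ on the part of $\partial S$ where
$\im\theta\ge0$. The lower part follows from \eqref{eq:swap}, because
$r\mapsto E/r$ preserves $[1,E]$.

(d) For $N=is$ the series in \eqref{eq:unu} has positive terms. Thus $u_{\pm a}$
have no zeros in $(0,\pi)$, and $G\ne g_\pm$ there. By symmetry $G\ne h_\pm$
there. The circle \eqref{eq:circle} meets the line $\im G=\cA$ and the circle
$|G_0|=|\gamma|$ only at $g_\pm$, and it meets the circle $|G_0|=E|\gamma|$ only
at $h_\pm$. Since $G(0)=g_+$ and $G(\pi)=h_+$, it follows that on $[0,\pi]$
\[
 |\gamma|\le|G_0|\le E|\gamma|,\qquad\im G_0\le\cA-\eta<0,
\]
and that $\im G_0=\cA-\eta$ only at $\theta=0$.

Every real number has the form $2\pi j\pm\theta$ with $\theta\in[0,\pi]$. If
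$j\ge1$, then \eqref{eq:reflect} shows that
$G_0(2\pi j\pm\theta)=rG_0(\theta)$ with $r\ge1$, and with $r>1$ when
$\theta=0$. Hence $\im G<\cA$ on $(0,\infty)$. On $(-\infty,0]$,
\eqref{eq:reflect} gives $|G_0|\le|\gamma|$. The points of the ray have
imaginary part $\cA$ and distance greater than $|\gamma|$ from $i\eta$, so none
of them is attained.
\end{proof}

\subsection{The Bessel phase}

We need the following facts from \cite[Sec.~3]{Nemes2021}, where $\chi$ is
called $\Theta_\nu$. The function $\chi$ is holomorphic in $\re z>0$ and
continuous in $\re z\ge0$, it equals $z+O(1/z)$ there as $z\to\infty$, and
\begin{equation}\label{eq:chiaxis}
 \chi(iy)=\frac i2\log\Bigl(g_++\pi\frac{I_a(y)}{K_a(y)}\Bigr)\qquad(y>0),
\end{equation}
with the principal logarithm. Also, writing the Hankel functions in terms of
$J_{\pm a}$ gives
\begin{equation}\label{eq:chiM}
 e^{-2i\chi(z)}=M\bigl(-J_a(z)/J_{-a}(z)\bigr).
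\end{equation}

\begin{lemma}\label{lem:chi}
For $\re z>0$ one has $p<\re(\chi(z)-z)<0$ and $\chi(z)\in\Omega_a$.
Consequently $(\chi(N\psi),N)\in\Dd$ for $0<\psi<\pi$ and $\re N>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:chiaxis} and conjugation, $\chi$ maps the imaginary axis into
$\partial\Omega_a$, where the real part lies in $[p,0)$. The maximum principle
gives the two inequalities. Since $\chi(z)\to\infty$ as $z\to\infty$, the
boundary of the open set $\chi(\{\re z>0\})$ is contained in
$\partial\Omega_a$. The exterior of $\Omega_a$ is connected, and it contains
points with real part less than $p$, which are not values of $\chi$. So it
contains no values of $\chi$, and the image lies in $\Omega_a$. Finally
$\re(\pi N-\chi(N\psi))>(\pi-\psi)\re N>0$, so
$\pi N-\chi(N\psi)\in\Omega_b$.
\end{proof}

\subsection{Continuation along the axis}

We treat the two expansions together. For $t,\psi\in(0,\pi)$ we use the
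notation of the following table.
\begin{center}
\begin{tabular}{@{}llll@{}}
\toprule
case & $\vartheta(N)$ & $T(N)$ & $U$\\
\midrule
elementary & $\Theta(Nt,N)$ & $e^{-2iNt}$ & $S$\\
Bessel & $\Theta(\chi(N\psi),N)$ & $e^{-2i\chi(N\psi)}$ & $\mathbb H$\\
\bottomrule
\end{tabular}
\end{center}
By Theorem~\ref{thm:cont} and Lemma~\ref{lem:chi}, $\vartheta$ is holomorphic
in $\re N>0$. By \eqref{eq:chiaxis} and \eqref{eq:chiM}, $T$ is holomorphic near
each point $is$, $s>0$. The value $T(is)$ lies in $[1,E]$ in the first case and
in $g_++(0,\infty)$ in the second. So Lemma~\ref{lem:circles}(c),(d) give
\begin{equation}\label{eq:avoid}
 G(\theta,is)\ne T(is)\qquad(\theta\in\partial U,\ s>0).
\end{equation}

\begin{proposition}\label{prop:axis}
In both cases $\vartheta$ extends holomorphically to a neighbourhood of the
closed half-plane $\re N\ge0$. For every $s>0$,
\begin{equation}\label{eq:onaxis}
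 \vartheta(is)\in U,\qquad G(\vartheta(is),is)=T(is).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Near $N=0$.} Consider the elementary case. Lemma~\ref{lem:phase} applies
at $N=0$, and $p<0<-q$, so $\varphi(\theta_0,0)=0$ for some
$\theta_0\in(0,\pi)$. The implicit function theorem gives a holomorphic
solution of $\varphi(\theta,N)=Nt$ near $(\theta_0,0)$. It is real for real
$N$, so it extends $\vartheta$, and it satisfies \eqref{eq:onaxis} for small
$s$.

In the Bessel case, $C_{-a}/C_a<0$ at $N=0$. We can therefore write
\[
 -\xi(\theta,N)=\bigl(\theta\,k_1(\theta,N)\bigr)^{2a},\qquad
 J_a(z)/J_{-a}(z)=\bigl(z\,k_2(z)\bigr)^{2a},
\]
where $k_1$ and $k_2$ are holomorphic near the origin and positive at real
points. The equation $\theta k_1(\theta,N)=N\psi\,k_2(N\psi)$ has a holomorphic
solution $\theta=cN+O(N^2)$ with $c>0$. By \eqref{eq:mobius} and
\eqref{eq:chiM}, it satisfies $G=T$ for small $N\ne0$ with
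$0\le\arg N\le\frac\pi2$. For small $N>0$ both $\varphi(\theta,N)$ and
$\chi(N\psi)$ lie in $(p,p+\pi)$, so they are equal. Hence this solution
extends $\vartheta$. Since $c>0$, it lies in $\mathbb H$ for small $N=is$.

\emph{Along the axis.} As $G$ is locally injective, near any solution
$(\theta,is)$ of $G=T$ with $\theta\in U$ the solutions form the graph of a
holomorphic function of $N$. Let $(0,s_1)$ be the largest interval along which
the germ at $0$ continues with \eqref{eq:onaxis}, and suppose that
$s_1<\infty$. We claim that $\vartheta(is)$ stays bounded as $s\uparrow s_1$.
Note that
\[
 Z(s)=\bigl(T(is)-i\eta\bigr)/\gamma
\]
is continuous and nonzero for $s>0$, because $\im T(is)\le\cA<\eta$.

The real part of $\vartheta(is)$ is bounded. In the elementary case this is
clear. In the Bessel case, meeting the line $\re\theta=j\pi$ requires
$|Z(s)|=E^j$, which is impossible for $s$ near $s_1$ and $|j|$ large.

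The imaginary part is bounded above. Indeed, for large $\im\theta$ the quotient
of the two values of $F$ in \eqref{eq:floquet} is close to $1$, uniformly for
$s$ near $s_1$. So for such $s$, whenever $2s\im\vartheta(is)$ is large, it is
close to $\arg Z(s_1)$ modulo $2\pi$. This continuous function of $s$ therefore
cannot cross any large level congruent to $\arg Z(s_1)+\pi$. In the elementary
case the imaginary part is also bounded below, by \eqref{eq:swap}. The claim
follows.

Let $\theta_1\in\overline U$ be a limit point of $\vartheta(is)$ as
$s\uparrow s_1$. By continuity $G(\theta_1,is_1)=T(is_1)$, so $\theta_1\in U$
by \eqref{eq:avoid}. The holomorphic graph through $(\theta_1,is_1)$ then
continues the solution beyond $s_1$, a contradiction. Hence $s_1=\infty$. By
the identity theorem, applied along a chain of discs centred on the axis, the
continuation agrees with $\vartheta$ in $\re N>0$. Conjugation gives the
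negative imaginary axis.
\end{proof}

\section{The positive measures}\label{sec:measures}

\subsection{Stieltjes functions}

Let $\mathcal S$ be the class of functions
\begin{equation}\label{eq:S}
 h(N)=\int_{[0,\infty)}\frac{d\mu(s)}{N^2+s^2}\qquad(N>0)
\end{equation}
with $\mu$ a finite positive measure. The following facts are standard.

\begin{lemma}\label{lem:S}
\leavevmode
\begin{enumerate}
\item[\upshape(a)] Let $h$ be holomorphic on $\re N\ge0$, real for real $N$,
and equal to $h_1N^{-2}+O(N^{-3})$ at infinity. If $\im h(is)\ne0$ for all
$s>0$, then $h_1$ is nonzero, its sign is opposite to that of $\im h(is)$, and
$h/h_1\in\mathcal S$.
\item[\upshape(b)] A pointwise limit of functions in $\mathcal S$ whose
measures have bounded masses belongs to $\mathcal S$.
\item[\upshape(c)] Let $h\in\mathcal S$ be bounded, and let
$h\sim\sum_{r\ge1}h_rN^{-2r}$ as $N\to+\infty$, with $h_1\ne0$. Then
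$\mu(\{0\})=0$ and $(-1)^{r-1}h_r=\int s^{2r-2}d\mu>0$. For all $N>0$ and
$m\ge1$,
\[
 h(N)-\sum_{r<m}h_rN^{-2r}=\epsilon\,h_mN^{-2m}\quad\text{with }0<\epsilon<1 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Integrating $2z\,h(z)/(z^2-N^2)$ around the right half-plane gives
\begin{equation}\label{eq:cauchy}
 h(N)=-\frac2\pi\int_0^\infty\frac{s\im h(is)}{N^2+s^2}\,ds .
\end{equation}
Multiplying by $N^2$ and using monotone convergence proves (a). Part (b) is
Helly's selection theorem, since the kernel vanishes at $s=\infty$. In (c),
boundedness as $N\downarrow0$ excludes an atom at $0$. If the moment formula
holds for $r<m$, then
\[
 N^{2m}\Bigl(h(N)-\sum_{r<m}h_rN^{-2r}\Bigr)
 =(-1)^{m-1}\int\frac{N^2}{N^2+s^2}\,s^{2m-2}\,d\mu(s).
\]
Letting $N\to\infty$ gives the moment formula for $r=m$. The same identity then
gives $0<\epsilon<1$.
\end{proof}

\subsection{Proofs of the bounds}

\begin{proof}[Proof of Theorem~\ref{thm:stieltjes}]
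Suppose first that $0<a,b<\frac12$. For large $|N|$ the functions $\vartheta$
of Section~\ref{sec:axis} coincide with the Gevrey functions of
Proposition~\ref{prop:gevrey}(b). In the Bessel case $\im\vartheta(is)>0$ by
Proposition~\ref{prop:axis}. So $\psi-\vartheta\in\mathcal S$ by
Lemma~\ref{lem:S}(a), and the mass of its measure is $-d_1(\psi)$.

In the elementary case, suppose that $\vartheta(is)$ is real for some $s>0$.
Then it lies in $(0,\pi)$, so $G=e^{2st}$ satisfies \eqref{eq:circle}. This
means that $e^{4st}=E(\cB+E\cA)/(\cA+E\cB)$, or
\[
 t=\frac\pi2+\frac1{2s}\operatorname{artanh}(\delta\tanh\pi s),\qquad
 \delta=\frac{\cA-\cB}{\cA+\cB}.
\]
By the convexity of $\operatorname{artanh}$ on $[0,1)$, this number lies
between $\frac\pi2$ and $\frac\pi2(1+\delta)=\pi\cA/(\cA+\cB)$. Thus
$t\ge t_*$. For $0<t<t_*$, Lemma~\ref{lem:S}(a) therefore applies to
$\vartheta-t$. It shows that $c_1$ has no zero in $(0,t_*)$. As $c_1>0$ near
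$0$, we conclude that $c_1(t)>0$ and $\vartheta-t\in\mathcal S$.

Now allow any parameters satisfying \eqref{eq:square}. By
Lemma~\ref{lem:chi} and continuity, $z+p\le\chi(z)\le z$ for $z>0$. For $N>0$
the numbers $Nt$ and $\chi(N\psi)$ thus lie in $(p,\pi N-q)$. In either case we
define $\vartheta(N)\in(0,\pi)$ as their preimage under $\varphi(\cdot,N)$. It
depends continuously on $(a,b)$, as do $c_1$, $d_1$ and $t_*$. By
Lemma~\ref{lem:S}(b) we still have $\psi-\vartheta\in\mathcal S$ in the Bessel
case, and $\vartheta-t\in\mathcal S$ for $t<t_*$ in the elementary case.

Formula \eqref{eq:bess} shows that $d_1<0$. Also $c_1>0$ on $(0,t_*)$, since it
is nonnegative and strictly decreasing there. Lemma~\ref{lem:S}(c) and
Proposition~\ref{prop:gevrey}(b) now give the measures and their moments.
Finally
\[
 j_{\alpha,k}\le\chi(j_{\alpha,k})-p
 \le\pi\Nn-\Bigl(\frac34+\frac\beta2\Bigr)\pi+\frac\pi4<\pi\Nn ,
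\]
so $\psi_{n,k}<\pi$. In both cases $\vartheta(\Nn)=\theta_{n,k}$ by
\eqref{eq:quant}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:envelop}]
The signs and \eqref{eq:envelop} follow from Lemma~\ref{lem:S}(c). For the
continued fraction we use the theorems of Stieltjes and Carleman
\cite[Ch.~5]{Baker}. If the measure in \eqref{eq:S} is carried by $(0,\infty)$
and has finite moments $m_j=\int s^{2j}d\mu$, the corresponding fraction has
positive coefficients, and its convergents bound $h$ alternately from above and
below. It terminates at the value $h$ if the support is finite. Otherwise it
converges to $h$ provided that $\sum_jm_j^{-1/(2j)}=\infty$. This condition
holds here, because $m_j\le CR^{2j+2}(2j+2)!$ by
Proposition~\ref{prop:gevrey}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
Fix $\theta\in(0,\pi)$ and put $w(N)=N/\varphi'=Nf_+f_-/W$. Since $a+b<1$, this
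function is holomorphic on $\re N\ge0$. By Proposition~\ref{prop:gevrey}(a) and
Cauchy's estimate, it has the expansion $1+\sum_rw_rN^{-2r}$ there.

Suppose that $0<a,b<\frac12$ and $N=is$. Then $G'/G=2s/w$. The origin is inside
the circle \eqref{eq:circle}, along which $G$ moves with nonzero speed, so
$G'/G$ is not real. Hence $\im w(is)\ne0$. Since $w_1=-V/2<0$,
Lemma~\ref{lem:S}(a) gives $1-w\in\mathcal S$. By Lemma~\ref{lem:S}(b) this
holds for all parameters in \eqref{eq:square}. The theorem follows from
Lemma~\ref{lem:S}(c) and \eqref{eq:quant}.
\end{proof}

\subsection{The late terms}

\begin{proof}[Proof of Proposition~\ref{prop:late}]
By Proposition~\ref{prop:gevrey}(b), $\vartheta$ is continuous up to the
imaginary axis for large $|N|$. Write $\vartheta(is)=x+iy$. By Stieltjes
inversion, the measure in Theorem~\ref{thm:stieltjes} has density
$\frac2\pi s|y|$ for large $s$, as in \eqref{eq:cauchy}.

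Let $\theta_0$ stand for $t$ or $\psi$, so that $x+iy=\theta_0+O(s^{-2})$. Near
$\theta_0$ we have $G=e^{2s(\theta+\varepsilon)}$, where $\varepsilon$ and
$\varepsilon'$ are $O(s^{-2})$. Hence, on the segment from $x$ to $x+iy$,
\[
 G=e^{2s\theta_0}\bigl(1+O(s^{-1})\bigr),\qquad
 G'=2s\,e^{2s\theta_0}\bigl(1+O(s^{-1})\bigr).
\]
Integrating along the segment and taking imaginary parts, we obtain
\[
 \im T(is)-\im G(x)=2sy\,e^{2s\theta_0}\bigl(1+O(s^{-1})\bigr).
\]
Equations \eqref{eq:circle} and \eqref{eq:chiaxis} remain valid under
\eqref{eq:square}, by continuity.

In the elementary case $\im T=0$. Moreover $t<t_*$ implies $t<\frac\pi2$ and
$\cA>0$, so \eqref{eq:circle} gives $\im G(x)\to\cA$. Thus
$2sy\sim-\cA e^{-2st}$. In the Bessel case $\im T=\cA$, and by
\eqref{eq:circle} the left side is asymptotic to $\cB e^{4s\psi-2\pi s}$. Thus
$2sy\sim\cB e^{-2s(\pi-\psi)}$. Integrating these densities against $s^{2r-2}$
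gives the two formulas, since a bounded range of $s$ contributes only
exponentially in $r$.
\end{proof}

\section{Application: the Gauss--Legendre nodes}\label{sec:legendre}

For $\alpha=\beta=0$ the series \eqref{eq:bess} is the one used in
\cite{Bogaert} to compute the nodes without iteration. Its first coefficients
are
\[
 d_1=\frac18\Bigl(\cot\psi-\frac1\psi\Bigr),\qquad
 d_2=\frac1{384}\Bigl(\frac{25}{\psi^3}+\frac6{\psi\sin^2\psi}
 -33\cot\psi-31\cot^3\psi\Bigr).
\]
By Corollary~\ref{cor:envelop}, any two consecutive partial sums enclose the
node, so one further term certifies the truncation error. The table shows the
enclosures in the lowest degrees, rounded to five decimals. Here $\Sigma_m$ is
the partial sum through $d_m$, and ``fraction'' is the convergent
$\psi-e_0/(\Nn^2+e_1)$, which uses the same coefficients as $\Sigma_2$. These
values are only an illustration; no numerical computation enters the proofs.

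\begin{center}
\small
\begin{tabular}{@{}rrlllll@{}}
\toprule
$n$ & $k$ & $\Sigma_1$ & $\theta_{n,k}$ & fraction & $\Sigma_2$ & $\psi_{n,k}$\\
\midrule
$1$ & $1$ & $1.56676$ & $1.57080$ & $1.57162$ & $1.57236$ & $1.60322$\\
$2$ & $1$ & $0.95508$ & $0.95532$ & $0.95533$ & $0.95534$ & $0.96193$\\
$2$ & $2$ & $2.18417$ & $2.18628$ & $2.18676$ & $2.18707$ & $2.20803$\\
\bottomrule
\end{tabular}
\end{center}

\appendix

\section{The half-plane estimates}\label{app}

Here we prove Proposition~\ref{prop:gevrey}. The methods are standard (compare
\cite{Olver,DLS}). We give the details because the estimates are needed up to
the imaginary axis.

\subsection{An algebra of Gevrey functions}

For fixed $\Lambda$ and $R$, let $\|f\|$ be the least admissible constant $C$ in
\eqref{eq:gevrey}. Then $|f_j|\le\|f\|R^jj!$, and the functions of finite norm
form a Banach space. If $\rho_m(f)$ denotes the remainder in
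\eqref{eq:gevrey}, then
\[
 \rho_m(fh)=\rho_m(f)\,h+\sum_{j<m}f_jN^{-j}\rho_{m-j}(h).
\]
Since $\sum_{j=0}^mj!\,(m-j)!\le3\,m!$, we get $\|fh\|\le3\|f\|\,\|h\|$. If
$f_0=0$, then replacing $(\Lambda,R)$ by larger values $(\Lambda_1,R_1)$
multiplies the norm by at most $\max(R/\Lambda_1,R/R_1)$. So the norm of such a
function can be made as small as we wish, and the function can then be
substituted into any convergent power series.

\subsection{The amplitude}

\begin{lemma}\label{lem:F}
The function $F(z,N)$ is Gevrey with constant term $1$, uniformly for $z$ in
compact subsets of the slit plane and for bounded $a,b$.
\end{lemma}

\begin{proof}
With $\delta=z\,\partial_z$, the equation for $F$ is
$\delta^2F+2N\delta F=VF$. Its formal solution $\widehat F=\sum_jA_jN^{-j}$ is
given by
\[
 A_0=1,\qquad
 A_{j+1}(z)=-\frac12\,\delta A_j(z)+\frac12\int_0^1(VA_j)(vz)\,\frac{dv}v .
\]
Let $K$ be a compact subset of the slit plane which is star-shaped about $0$;
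every compact subset is contained in such a set. Its closed $d$-neighbourhoods
$K_d$ are star-shaped too, and they lie in the slit plane for $d\le2d_0$, say.
By Cauchy's estimate, for $d+e\le2d_0$ the maximum of $|A_{j+1}|$ on $K_d$ is at
most $C/e$ times that of $|A_j|$ on $K_{d+e}$. Taking $m$ steps with $e=d_0/m$
gives $|A_m|\le(Cm/d_0)^m\le R^mm!$ on $K_{d_0}$. Hence
$|\delta A_m|\le d_0^{-1}|z|R^mm!$ on $K$.

For $m\ge1$ the remainder $\rho=F-\sum_{j<m}A_jN^{-j}$ vanishes at $z=0$ and
satisfies $\delta^2\rho+2N\delta\rho=V\rho+2N^{1-m}\delta A_m$. Therefore, as
one checks on Taylor series,
\[
 \rho(z)=\int_0^1\frac{1-v^{2N}}{2N}\,
 \bigl(V\rho+2N^{1-m}\delta A_m\bigr)(vz)\,\frac{dv}v .
\]
For $\re N\ge0$ the kernel has modulus at most $1/|N|$, and $|V|\le C|z|$ on
$K$. Thus
\[
 \max_K|\rho|\le\frac C{|N|}\max_K|\rho|+\frac{2R^mm!}{d_0|N|^m},
\]
and \eqref{eq:gevrey} follows for $|N|\ge2C$.
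\end{proof}

\subsection{Proof of Proposition~\ref{prop:gevrey}}

(a) For large real $N$ we have
\begin{equation}\label{eq:philog}
 \varphi(\theta,N)=N\theta
 +\frac1{2i}\bigl(\log F(e^{i\theta},N)-\log F(e^{-i\theta},N)\bigr)
\end{equation}
with principal logarithms. Indeed, both sides are arguments of $f_+$, they are
continuous in $(a,b)$, and they agree at $a=b=\frac12$. By Lemma~\ref{lem:F},
the right side provides the required extension of $\varepsilon$.

To identify its series, put $Y=\delta\log\widehat F=\sum_{j\ge1}Y_jN^{-j}$, so
that $\delta Y+Y^2+2NY=V$. By induction, $Y_j$ is rational, has poles only at
$z=\pm1$, vanishes at $0$, and satisfies $Y_j(1/z)=(-1)^{j+1}Y_j(z)$. Let $Y_o$
and $Y_e$ be the odd and even parts of $Y$ in $N$. The odd part of the equation
reads $Y_e=-\frac12\delta\log(1+Y_o/N)$. Thus the even part of
$\log\widehat F$ is $-\frac12\log(1+Y_o/N)$, and
$\widehat\varphi\,'=N+Y_o$. This even part is invariant under $z\mapsto1/z$, so
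it cancels in \eqref{eq:philog}.

Each $Y_{2r-1}$ is $1+\cot^2\frac\theta2$ times an even Laurent polynomial in
$\cot\frac\theta2$. It therefore has a primitive in $\theta$ which is an odd
Laurent polynomial, and this primitive is $\Psi_r$. The coefficient of
$N^{1-2r}$ in $\log\widehat F$ is $i\Psi_r$ plus a constant. As a rational
function of $z$, $\Psi_r$ changes sign under $z\mapsto1/z$. Hence the series of
\eqref{eq:philog} is $\widehat\varphi$.

(b) Write $t$ for $\psi$ in the second equation. Both equations then have the
form
\[
 \theta-t+\varepsilon(\theta,N)-\varepsilon_0(N)=0,
\]
with $\varepsilon_0=0$ or $\varepsilon_0=\chi(Nt)/N-t$. The latter is Gevrey
without constant term, because Hankel's expansions satisfy \eqref{eq:gevrey}
for $|\arg z|\le\frac\pi2$ and large $|z|$ \cite[Sec.~10.17(iv)]{DLMF}. Take a
small circle about $t$. By Rouch\'e's theorem, for large $|N|$ there is exactly
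one solution inside it, and it is real for real $N$. It is given by
\[
 \theta=t-\frac1{2\pi i}\oint
 \log\Bigl(1+\frac{\varepsilon(z,N)-\varepsilon_0(N)}{z-t}\Bigr)dz .
\]
When $\varepsilon_0=0$, the residue theorem also gives
\[
 \omega(\theta)\,\partial_t\theta
 =\frac1{2\pi i}\oint\frac{\omega(z)\,dz}{z-t+\varepsilon(z,N)} .
\]
After enlarging $\Lambda$ and $R$, both integrands have bounded norm, uniformly
on the circle. So both integrals are Gevrey. Substituting the asymptotic
expansions in the equation shows that their series are the formal ones. \qed

\end{document}
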